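\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\J}{J}
\newcommand{\DD}{\Delta}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Dimension theory for lattices without chain conditions}
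\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wehrung computed the dimension monoid $\Dim L$ of a finite join-semidistributive lattice $L$ from the join-dependency relation. We describe $\Dim L$ for an arbitrary lattice. The role of join-dependency is taken by an operation $\theta\mapsto\theta'$ on congruences, where $\theta'$ is generated by the critical intervals of the pentagons having a side collapsed by $\theta$.

\begin{main}\label{T:1}
Two finite families of intervals of a lattice $L$ have the same total dimension iff they generate the same congruence $\theta$ and their images in $L/\theta'$ have subdivisions whose nontrivial steps are projective in pairs.
\end{main}

We then determine the countable dimension monoids, and we show that the answer does not extend to the next cardinal.

\begin{main}\label{T:2}
The dimension monoid of every lattice is a refinement monoid.
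\end{main}

\begin{main}\label{T:3}
Every countable conical refinement monoid is isomorphic to the dimension monoid of a countable modular lattice. In particular, dimension monoids need not be separative.
\end{main}

\begin{main}\label{T:4}
Some conical refinement monoid with order-unit, of cardinality $\aleph_1$, is isomorphic neither to $\Dim L$ for any lattice $L$ nor to $V(R)$ for any von Neumann regular ring $R$.
\end{main}
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension monoid} $\Dim L$, introduced by F. Wehrung \cite{WDim}, is the universal target of an additive length function on the intervals of a lattice $L$ that is invariant under projectivity. It extends von Neumann's dimension theory of continuous geometries, and its largest semilattice quotient is the semilattice $\Conc L$ of compact congruences.

Two descriptions of $\Dim L$ have been available. For modular $L$, every equality between dimensions comes from a Schreier refinement \cite[Chapter~5]{WDim}. If $L$ has no infinite bounded chain, then $\Dim L$ is a primitive monoid \cite[Chapter~7]{WDim}. The main result of \cite{WJoin} makes the second description explicit: for finite join-semidistributive $L$, the monoid $\Dim L$ has one generator $\DD(p)$ for each join-irreducible $p$, and one relation
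\[
\DD(p)+\DD(q)=\DD(q)
\]
for each instance $p\mathrel{D}q$ of join-dependency. This is extended in \cite[Theorem~6.4]{WJoin} to infinite join-semidistributive lattices satisfying two finiteness conditions.

Theorem~\ref{T:1} needs neither finiteness nor join-semidistributivity, and it joins the two descriptions. An element of $\Dim L$ generating the congruence $\theta$ absorbs everything collapsed by the \emph{derived congruence} $\theta'$ (Lemma~\ref{L:Abs}), while modulo $\theta'$ the intervals collapsed by $\theta$ behave as in a modular lattice (Lemmas~\ref{L:Quot} and~\ref{L:Mod}). For modular lattices, $\theta'=0$. For the join-semidistributive lattices of \cite{WJoin}, the derivation is given by the transitive closure of $D$; we prove this in Theorem~\ref{T:JSD}, where we also remove one of the two finiteness conditions.

Theorem~\ref{T:2} answers \cite[Problem~3]{WDim}. It was known for modular lattices and for lattices without infinite bounded chains; see the introduction of \cite{WK0}. Theorem~\ref{T:3} is its converse in the countable case, and it answers \cite[Problem~1]{WJoin} in the negative.

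The converse was known to fail from $\aleph_2$ on, even for positive cones of dimension groups \cite{WK0}. On the other hand, such cones are dimension monoids of lattices when they have at most $\aleph_1$ elements (see again \cite{WK0}). Theorem~\ref{T:4} lowers the size of a counterexample to $\aleph_1$, which is optimal by Theorem~\ref{T:3}. It also lowers to $\aleph_1$ the size $\aleph_2$ of Wehrung's counterexample \cite{WNon} to the realization problem for regular rings; see \cite{ABCPV} for a recent account of that problem. Its countable case is not settled here.

Further borrowed ideas are credited where they are used. The last section lists some questions that remain.

\section{Basic notions}\label{S:Basic}

All monoids are commutative. We write $\alpha\leq\beta$ if $\alpha+\gamma=\beta$ for some $\gamma$, and $\alpha\ll\beta$ ($\beta$ \emph{absorbs} $\alpha$) if $\alpha+\beta=\beta$. The elements absorbed by $\beta$ form a submonoid, and $\alpha\ll\beta\leq\gamma$ implies $\alpha\ll\gamma$. In particular, $\ll$ is transitive. A monoid is
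\begin{itemize}
\item \emph{conical}, if $\alpha+\beta=0$ implies $\alpha=0$;
\item \emph{separative}, if $2\alpha=\alpha+\beta=2\beta$ implies $\alpha=\beta$;
\item a \emph{refinement monoid}, if $\alpha_0+\alpha_1=\beta_0+\beta_1$ implies that there are $\gamma_{ij}$ with $\alpha_i=\gamma_{i0}+\gamma_{i1}$ and $\beta_j=\gamma_{0j}+\gamma_{1j}$ for $i,j<2$.
\end{itemize}

Let $L$ be a lattice. We write $[a,b]\nearrow[c,d]$ if $a=b\wedge c$ and $d=b\vee c$. \emph{Projectivity} is the equivalence relation generated by these \emph{transpositions}. A \emph{dimension function} is a map $f$ from the closed intervals of $L$ to a monoid such that
\begin{itemize}
\item[(D0)] $f(x,x)=0$;
\item[(D1)] $f(x,z)=f(x,y)+f(y,z)$ for $x\leq y\leq z$;
\item[(D2)] $f(x\wedge y,x)=f(y,x\vee y)$.
\end{itemize}
The universal dimension function is denoted by $\DD$, and its target by $\Dim L$. By a \emph{family} we mean a finite family $\bI$ of intervals, with repetitions allowed; $\DD(\bI)$ is the sum of the dimensions of its members. A \emph{subdivision} of $\bI$ replaces each member by the steps of a finite chain between its endpoints. Two families are \emph{Schreier equivalent} if they have subdivisions whose nontrivial members can be matched bijectively so that matched members are projective.

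Principal congruences form a dimension function, which induces a homomorphism $\Theta\colon\Dim L\to\Conc L$. As $\Theta(\alpha)=0$ only for $\alpha=0$, the monoid $\Dim L$ is conical. For a congruence $\theta$, a \emph{$\theta$-interval} is an interval collapsed by $\theta$. The set
\[
\Dim_\theta L=\{\alpha\in\Dim L\mid\Theta(\alpha)\subseteq\theta\}
\]
consists of the sums of dimensions of $\theta$-intervals.

The \emph{translates} of $I=[a,b]$ are $I\vee z=[a\vee z,b\vee z]$ and $I\wedge z=[a\wedge z,b\wedge z]$. A set $\cG$ of intervals is \emph{stable} if it contains the trivial intervals and all translates of its members. It is then closed under subintervals. We use the standard fact (see \cite{Gr}) that the congruence generated by a stable set $\cG$ collapses exactly the intervals that can be subdivided into members of $\cG$. In particular,
\begin{equation}\label{E:Sum}
\Dim_{\theta\vee\psi}L=\Dim_\theta L+\Dim_\psi L.
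\end{equation}

A \emph{pentagon} is a triple $(a,b;z)$ with $a\leq b$, $a\wedge z=b\wedge z$, and $a\vee z=b\vee z$; we allow $a=b$. Its \emph{critical interval} is $[a,b]$, and its lower and upper \emph{sides} are $[a\wedge z,z]$ and $[z,a\vee z]$. A subinterval of $[a,b]$ is critical in a pentagon with the same sides. The lower side transposes to both $[a,a\vee z]$ and $[b,a\vee z]$. From this and its dual we get the known relation
\begin{equation}\label{E:Pent}
\DD(a,b)\ll\DD(S)\qquad\text{for each side }S.
\end{equation}
For $c\leq d$ and any $z$, (D1) and (D2) give
\begin{equation}\label{E:Three}
\DD(c,d)=\DD(c\wedge z,d\wedge z)+\DD\bigl(c\vee(d\wedge z),\,d\wedge(c\vee z)\bigr)+\DD(c\vee z,d\vee z).
\end{equation}
The middle interval is critical in a pentagon with sides $[d\wedge z,z]$ and $[z,c\vee z]$.

\section{The derived congruence}

\begin{definition}
For a congruence $\theta$ of $L$, the \emph{derived congruence} $\theta'$ is the congruence generated by the critical intervals of all pentagons in which at least one side is a $\theta$-interval.
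\end{definition}

The derivation is isotone and self-dual, and $\theta'\subseteq\theta$ by \eqref{E:Pent}.

\begin{lemma}\label{L:Gen}
If $\theta$ is generated by a stable set $\cG$, then $\theta'$ is generated by the critical intervals of the pentagons with a side in $\cG$. Consequently, $\bigl(\bigvee_i\theta_i\bigr)'=\bigvee_i\theta_i'$ for all congruences $\theta_i$.
\end{lemma}

\begin{proof}
Write $\equiv$ for the congruence generated by those critical intervals. By duality, it suffices to prove $a\equiv b$ for every pentagon $(a,b;z)$ whose lower side $[o,z]$ can be subdivided into $n\geq1$ members of $\cG$. We use induction on $n$, the case $n=1$ being the definition.

Let $n>1$, let $[o,w]$ be the first step, and put $y=(b\wedge z)\vee((b\vee w)\wedge z)$, that is, $y=(b\vee w)\wedge z$. The following three triples are pentagons.
\begin{itemize}
\item $(a,\,b\wedge(a\vee w);\,w)$. Its lower side is $[o,w]\in\cG$. Hence $a\equiv b\wedge(a\vee w)$.
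\item $((a\vee w)\wedge z,\,y;\,b)$. The two meets are $o$, the two joins are $b\vee w$, and the upper side is $[o,w]\vee b\in\cG$. Hence $(a\vee w)\wedge z\equiv y$. Joining with $a$ gives $a\vee w\equiv a\vee y$.
\item $(a\vee y,\,b\vee w;\,z)$. The two meets are $y$ and the two joins are $a\vee z$. The lower side $[w,z]\vee y$ can be subdivided into $n-1$ members of $\cG$. Hence $a\vee y\equiv b\vee w$.
\end{itemize}
Therefore $a\equiv b\wedge(a\vee w)\equiv b\wedge(b\vee w)=b$. For the last assertion, let $\cG$ consist of the intervals that are trivial or collapsed by some $\theta_i$.
\end{proof}

\begin{lemma}\label{L:Quot}
The congruence $\theta/\theta'$ of $L/\theta'$ has zero derived congruence.
\end{lemma}

\begin{proof}
A pentagon of $L/\theta'$ is the image of a triple $(a,b;z)$ with $a\leq b$, and so also of the pentagon $(a\vee(b\wedge z),\,b\wedge(a\vee z);\,z)$ of $L$. If $\theta/\theta'$ collapses a side of the former pentagon, then $\theta$ collapses a side of the latter. The critical interval is then collapsed by $\theta'$.
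\end{proof}

\begin{lemma}\label{L:Abs}
Every $\alpha\in\Dim L$ absorbs every element of $\Dim_{\Theta(\alpha)'}L$.
\end{lemma}

\begin{proof}
Let $\cA$ be the set of intervals all of whose subintervals $J$ satisfy $\DD(J)\ll\alpha$.

Let $[a,b]\in\cA$ and $[c,d]\subseteq[a,b]\vee x$. Apply \eqref{E:Three} with $z=b$. The last term is zero, and the first is the dimension of a subinterval of $[a,b]$. The middle term is absorbed by $\DD(d\wedge b,b)$, and $[d\wedge b,b]\subseteq[a,b]$. Hence $\DD(c,d)\ll\alpha$. Together with the dual argument, this shows that $\cA$ is stable.

Now let $[a,b],[b,e]\in\cA$ and $[c,d]\subseteq[a,e]$, and again apply \eqref{E:Three} with $z=b$. The first two terms are absorbed by $\alpha$ as before, and the last is the dimension of a subinterval of $[b,e]$. Hence $[a,e]\in\cA$. So $\cA$ is the set of $\kappa$-intervals for some congruence $\kappa$.

By \eqref{E:Three}, the set $\cG=\{J\mid\DD(J)\leq\alpha\}$ is stable. The congruence it generates contains $\Theta(\alpha)$. By \eqref{E:Pent}, the critical interval of a pentagon with a side in $\cG$ belongs to $\cA$. Lemma~\ref{L:Gen} now gives $\Theta(\alpha)'\subseteq\kappa$.
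\end{proof}

\section{Equality and refinement in the dimension monoid}

Our first lemma is a relative form of Wehrung's description of $\Dim L$ for modular $L$ \cite[Chapter~5]{WDim}.

\begin{lemma}\label{L:Mod}
Suppose that $\theta'=0$. Then two families $\bI$ and $\bJ$ of $\theta$-intervals satisfy $\DD(\bI)=\DD(\bJ)$ iff they are Schreier equivalent.
\end{lemma}

\begin{proof}
Only the direct implication needs proof. Every pentagon inside a $\theta$-interval has trivial critical interval, so $\theta$-intervals are modular.

Let $[a,b]\nearrow[c,d]$ be $\theta$-intervals. For $x\in[a,b]$, the pentagon $(x,\,b\wedge(x\vee c);\,c)$ has its upper side in $[c,d]$, so $x=b\wedge(x\vee c)$. Dually, $y=c\vee(y\wedge b)$ for $y\in[c,d]$. Thus $x\mapsto x\vee c$ is an isomorphism from $[a,b]$ onto $[c,d]$, and each subinterval transposes to its image. It follows that subdivisions can be carried along any projectivity between $\theta$-intervals.

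By Schreier's theorem for modular lattices, any two subdivisions of a family of $\theta$-intervals are Schreier equivalent. Combined with the previous paragraph, this shows that Schreier equivalence of such families is transitive. The equivalence classes form a monoid under disjoint union, to which we adjoin an absorbing element $\infty$. Sending each $\theta$-interval to its class and every other interval to $\infty$ defines a dimension function. It factors through $\DD$, which proves the assertion.
\end{proof}

\begin{lemma}\label{L:Lift}
Let $\psi$ be a congruence of $L$, and let $\bI=\bI_0\sqcup\bI_1$ and $\bJ=\bJ_0\sqcup\bJ_1$ be families whose images in $L/\psi$ are Schreier equivalent. Then there are $\gamma_{ij}\in\Dim L$ and $\eps_i,\eta_j\in\Dim_\psi L$, for $i,j<2$, such that
\[
\DD(\bI_i)=\gamma_{i0}+\gamma_{i1}+\eps_i,\qquad
\DD(\bJ_j)=\gamma_{0j}+\gamma_{1j}+\eta_j.
\]
\end{lemma}

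\begin{proof}
Subdivisions lift from $L/\psi$ to $L$. By summing over matched pairs, it suffices to prove the following: if $I/\psi$ and $J/\psi$ are projective, then $\DD(I)=\gamma+\eps$ and $\DD(J)=\gamma+\eta$ for some $\gamma\in\Dim L$ and $\eps,\eta\in\Dim_\psi L$.

If $K=[c,d]$ and $K/\psi\nearrow[z,t]/\psi$, then $K\vee z$ has image $[z,t]/\psi$, and
\[
\DD(K)=\DD(K\vee z)+\DD(c,\,d\wedge(c\vee z)),
\]
where the last term lies in $\Dim_\psi L$. The dual statement holds for downward transpositions. Following the given projectivity, we get an interval $K$ with $K/\psi=J/\psi$ and $\DD(I)\in\DD(K)+\Dim_\psi L$.

Write $J=[s,t]$. Two more such steps, along the identity transposition of $J/\psi$, replace $K$ by $(K\vee s)\wedge t$. So we may assume that $K\subseteq J$, and then $\gamma=\DD(K)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Put $\alpha=\DD(\bI)$ and $\beta=\DD(\bJ)$. If $\alpha=\beta$, then both families generate $\theta=\Theta(\alpha)$, and their images have equal dimension in $\Dim(L/\theta')$. These images are Schreier equivalent by Lemmas~\ref{L:Quot} and~\ref{L:Mod}.

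Conversely, suppose that $\Theta(\alpha)=\Theta(\beta)=\theta$ and that the images in $L/\theta'$ are Schreier equivalent. Lemma~\ref{L:Lift} gives $\alpha=\gamma+\eps$ and $\beta=\gamma+\eta$ with $\eps,\eta\in\Dim_{\theta'}L$. By Lemma~\ref{L:Abs},
\[
\alpha=\alpha+\eta=\gamma+\eps+\eta=\beta+\eps=\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $\alpha_0+\alpha_1=\beta_0+\beta_1$, and let $\theta$ be the image of this element under $\Theta$. By Theorem~\ref{T:1} and Lemma~\ref{L:Lift},
\[
\alpha_i=\gamma_{i0}+\gamma_{i1}+\eps_i,\qquad
\beta_j=\gamma_{0j}+\gamma_{1j}+\eta_j,
\]
with $\eps_i,\eta_j\in\Dim_{\theta'}L$. By Lemma~\ref{L:Gen},
\[
\theta'=\Theta(\beta_0)'\vee\Theta(\beta_1)'=\Theta(\alpha_0)'\vee\Theta(\alpha_1)'.
\]
By \eqref{E:Sum} and Lemma~\ref{L:Abs}, we may therefore write $\eps_i=\eps_{i0}+\eps_{i1}$ with $\eps_{ij}\ll\beta_j$, and $\eta_j=\eta_{0j}+\eta_{1j}$ with $\eta_{ij}\ll\alpha_i$. The matrix with entries $\gamma_{ij}+\eps_{ij}+\eta_{ij}$ has row sums $\alpha_i+\eta_{i0}+\eta_{i1}=\alpha_i$ and column sums $\beta_j+\eps_{0j}+\eps_{1j}=\beta_j$.
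\end{proof}

The next statement is proved for geometric lattices in \cite[Corollary~7.12]{WDim}.

\begin{corollary}
If $L$ is simple and not modular, then $\Dim L$ is the two-element semilattice.
\end{corollary}

\begin{proof}
Every nonzero element of $\Dim L$ generates the largest congruence $\theta$, and $\theta'=\theta$. By Theorem~\ref{T:1}, all these elements are equal.
\end{proof}

\section{Derived congruences and join-dependency}

We now relate Theorem~\ref{T:1} to the results of \cite{WJoin}. Let $P$ be the set of completely join-irreducible elements of $L$, and let $p_*$ be the lower cover of $p\in P$. Put $\DD(p)=\DD(p_*,p)$ and $\Theta(p)=\Theta(\DD(p))$. Write $a\lessdot b$ if $[p_*,p]\nearrow[a,b]$ for some $p\in P$.

For distinct $p,q\in P$, the relation $p\mathrel{D}q$ means that $p\leq q\vee x$ and $p\nleq x$ for some $x\geq q_*$. Let $\tr$ be its transitive closure. Let $\mathbf{E}(P,\tr)$ be the monoid with generators $\bar p$, for $p\in P$, and relations $\bar p\ll\bar q$ for $p\tr q$. Define $\tilde p\in(\ZZ^+\cup\{\infty\})^P$ by
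\[
\tilde p(r)=\begin{cases}\infty&\text{if }r\tr p,\\ 1&\text{if }r=p\text{ and not }p\tr p,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\bar p\mapsto\tilde p$ defines an embedding of $\mathbf{E}(P,\tr)$; see \cite[Lemma~5.2]{WJoin}.

Part (i) below is the isomorphism of \cite[Theorem~6.4]{WJoin}, without the weak minimal join-cover refinement property assumed there.

\begin{theorem}\label{T:JSD}
Let $L$ be a join-semidistributive lattice in which every nontrivial interval can be subdivided into steps $x\lessdot y$. Then $P=\J(L)$, and the following hold.
\begin{enumerate}
\item[(i)] $\bar p\mapsto\DD(p)$ defines an isomorphism $\mathbf{E}(P,\tr)\cong\Dim L$.
\item[(ii)] For every congruence $\theta$ and every $p\in P$, we have $\Theta(p)\subseteq\theta'$ iff $p\tr q$ for some $q\in P$ with $\Theta(q)\subseteq\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x\lessdot y$ and $y$ is join-irreducible, then $y\in P$. Hence $P=\J(L)$.

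Let $x$ witness $p\mathrel{D}q$. We show that $\Theta(p)\subseteq\Theta(q)'$, using the case distinction of \cite[Lemma~4.2]{WJoin}. If $p\leq p_*\vee x$, then $(p_*,p;x)$ is a pentagon whose upper side lies in the $\Theta(q)$-interval $[x,q\vee x]$.

Otherwise we may replace $x$ by $p_*\vee x$. Then $p\wedge q\leq x$, as $p\neq q$. If $q\leq p\vee x$, join-semidistributivity gives $p\vee x=(p\wedge q)\vee x=x$, which is false. So $(x,p\vee x;q)$ is a pentagon with lower side $[q_*,q]$, and $[p_*,p]\nearrow[x,p\vee x]$.

It follows that $p\tr q$ implies $\Theta(p)\subseteq\Theta(q)'$. This is one direction of (ii). By Lemma~\ref{L:Abs}, it also shows that the map in (i) is a well-defined homomorphism. It is surjective by the hypothesis on intervals.

To prove injectivity, put $f(a,b)=\sum\{\tilde p\mid p\leq b,\ p\nleq a\}$, the sum being computed coordinatewise. Clearly (D0) and (D1) hold. Let $[a,b]\nearrow[c,d]$, and let $a=x_0\lessdot\dots\lessdot x_n=b$ be witnessed by $q_1,\dots,q_n$. The $q_i$ are distinct elements of $S=\{p\in P\mid p\leq d,\ p\nleq c\}$. For each $p\in S$ there is $i$ with $p\leq c\vee x_i$ and $p\nleq c\vee x_{i-1}$, and then $p=q_i$ or $p\mathrel{D}q_i$. Hence
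\[
f(c,d)=\tilde q_1+\dots+\tilde q_n.
\]
The same argument applies to $[a,b]\nearrow[a,b]$, so $f$ satisfies (D2), and $f(p_*,p)=\tilde p$. Thus the embedding $\bar p\mapsto\tilde p$ factors through the map in (i).

Finally, let $\Theta(p)\subseteq\theta'$. The congruence $\theta$ is the join of the $\Theta(q)$ it contains. By Lemmas~\ref{L:Gen} and~\ref{L:Abs}, $\DD(p)$ is absorbed by a finite sum $\sum_i\DD(q_i)$ with $\Theta(q_i)\subseteq\theta$. Since $\tilde p(p)>0$, some $\tilde q_i(p)$ is infinite, that is, $p\tr q_i$.
\end{proof}

For these lattices, Theorem~\ref{T:1} thus says that a sum $\sum_i\DD(p_i)$ is determined by the congruence it generates together with the terms that are not $\tr$-below any $p_j$. Some finiteness hypothesis is needed in Theorem~\ref{T:JSD}; see Corollary~\ref{C:Sep}.

\section{Countable refinement monoids as dimension monoids}

Fix a countable conical refinement monoid $M$. A \emph{V-measure} on a Boolean algebra $B$ is a map $\mu\colon B\to M$, additive on disjoint elements and vanishing only at $0$, such that whenever $\mu(c)=\alpha+\beta$ there is $a\leq c$ with $\mu(a)=\alpha$ and $\mu(c\wedge\neg a)=\beta$. We use the following theorem of Dobbertin and Vaught (see \cite{Dob} and \cite[Chapter~4]{WBook}):

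\smallskip
\emph{For each $\alpha\in M$ there is a countable Boolean algebra $B_\alpha$ with a V-measure $\mu$ such that $\mu(1)=\alpha$. It is unique up to measure-preserving isomorphism.}
\smallskip

In particular, $[0,b]\cong B_{\mu(b)}$ for each $b\in B_\alpha$. In \cite{WBook} this is used to realize $M$ as a monoid of equidecomposability types. We shall turn these isomorphisms into projectivities by gluing Boolean powers of $M_3$, a device going back to E.\,T. Schmidt \cite{Sch}.

A \emph{measured lattice} is a bounded modular lattice with an $M$-valued dimension function. Isomorphisms of measured lattices are required to preserve that function. Intervals and finite products of measured lattices are measured in the obvious way, and $B_\alpha$ is measured by $f(a,b)=\mu(b\wedge\neg a)$.

\begin{lemma}\label{L:Glue}
Let $K$ be the Hall--Dilworth gluing of measured lattices $K_0=[0,z]$ and $K_1=[w,1]$ over $[w,z]$. If their dimension functions $f_0$ and $f_1$ agree on $[w,z]$, then a common extension makes $K$ a measured lattice.
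\end{lemma}

\begin{proof}
It is classical that $K$ is modular \cite{Gr}. For $x\leq y$ with $x\in K_0$ and $y\in K_1$, put $f(x,y)=f_0(x,m)+f_1(m,y)$, where $m\in[x\vee w,y\wedge z]$. This does not depend on $m$. Together with $f_0$ and $f_1$, it defines an extension $f$ satisfying (D0) and (D1).

Condition (D2) is clear if $x$ and $y$ lie in the same $K_i$. If $x\in K_0$ and $y\in K_1$, put $m=y\wedge z$. Then
\[
[x\wedge y,x]\nearrow[m,x\vee m]\ \text{ in }K_0,\qquad[m,x\vee m]\nearrow[y,x\vee y]\ \text{ in }K_1.
\]
If $x\in K_1$ and $y\in K_0$, put $m=x\wedge z$. Then
\[
[x\wedge y,m]\nearrow[y,m\vee y]\ \text{ in }K_0,\qquad[m,x]\nearrow[m\vee y,x\vee y]\ \text{ in }K_1.
\]
In both cases (D2) follows.
\end{proof}

For measured lattices $A$ and $A^*$, let $A\oplus A^*$ be obtained by identifying the top of $A$ with the bottom of $A^*$. A \emph{square over $(A,C)$} is a measured lattice $Q$ with complementary elements $a$, $c$ and isomorphisms $A\cong[0,a]$, $C\cong[0,c]$. Transposition then gives $A\cong[c,1]$ and $C\cong[a,1]$. Each interval of $A$ or $C$ thus has a dimension in $\Dim Q$. By \eqref{E:Three} with $z=a$, these dimensions generate $\Dim Q$.

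Let $Q$ and $Q^*$ be squares over $(A,C)$ and $(A^*,C)$. Glue the filter $[a,1]$ of $Q$ to the ideal $[0,c^*]$ of $Q^*$, along their identifications with $C$. In the resulting measured lattice, $a^*$ and $c$ are complementary and $[0,a^*]\cong A\oplus A^*$. So we obtain a square over $(A\oplus A^*,C)$. The maps induced by the inclusions of $Q$ and $Q^*$ preserve the dimension of each interval of $A$, $A^*$, and $C$. We call this \emph{horizontal} gluing. \emph{Vertical} gluing is defined symmetrically.

\begin{lemma}\label{L:Link}
Let $A=B_\alpha$, $b\in A$, and $C=B_{\mu(b)}$. There is a countable square over $(A,C)$ in which $[0,b]$ and $C$ are projective.
\end{lemma}

\begin{proof}
Let $M_3[C]$ be the modular lattice of locally constant maps from the Stone space of $C$ to $M_3$. For a locally constant $\ZZ^+$-valued function $n$ on that space, put $\int n=\sum_kk\,\mu(n^{-1}\{k\})$. This is additive in $n$. If $h$ is the height function of $M_3$, then $f(x,y)=\int(h\circ y-h\circ x)$ is a dimension function on $M_3[C]$.

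Let $p$ and $q$ be constant maps whose values are distinct atoms. Then $[0,p]\cong C\cong[0,q]$, and these two intervals are projective through the third atom. Since $[0,b]\cong C$, the product $M_3[C]\times[0,\neg b]$, with the complementary elements $(p,\neg b)$ and $(q,0)$, is the required square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
We take a \emph{column} for each $i=(\alpha,k)\in M\times\{0,1\}$, and put $A_i=B_\alpha$. We take a \emph{row} for each $j=(\alpha,k,b)$ with $b\in B_\alpha$, and put $C_j=B_{\mu(b)}$. For this $j$, choose squares $Q_{ij}$ over $(A_i,C_j)$ as follows, using Lemma~\ref{L:Link} in the first two cases:
\begin{itemize}
\item for $i=(\alpha,k)$, the interval $[0,b]$ of $A_i$ is projective to $C_j$;
\item for $i=(\mu(b),1-k)$, the whole of $A_i$ is projective to $C_j$;
\item for all other $i$, we take $Q_{ij}=A_i\times C_j$.
\end{itemize}
If necessary, add rows and columns carrying the one-element algebra, with product squares. We may then enumerate both rows and columns by the natural numbers.

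We construct squares $L_n$ over $(A_0\oplus\dots\oplus A_n,\ C_0\oplus\dots\oplus C_n)$, starting with $L_0=Q_{00}$. Given $L_{n-1}$, glue $Q_{n,0},\dots,Q_{n,n-1}$ vertically, and attach the result horizontally to $L_{n-1}$. Then glue $Q_{0,n},\dots,Q_{n,n}$ horizontally, and attach the result vertically. This gives $L_n$, which has $L_{n-1}$ as an ideal.

The union $L$ of the $L_n$ is a countable modular lattice with an $M$-valued dimension function, which induces a homomorphism $f\colon\Dim L\to M$. The monoid $\Dim L$ is generated by the dimensions of the intervals of the $A_i$ and the $C_j$. Each $C_j$ is projective to some $A_i$, and each $A_i$ is Boolean. So $\Dim L$ is generated by the elements $\DD_i(b)$, for $b\in A_i$, where $\DD_i(b)$ is the dimension of the interval $[0,b]$ of $A_i$.

Row $(\alpha,k,b)$ gives
\[
\DD_{(\alpha,k)}(b)=\DD_{(\mu(b),1-k)}(1).
\]
Taking $b=1$, we see that $\delta(\alpha)=\DD_{(\alpha,k)}(1)$ does not depend on $k$. Hence $\DD_i(b)=\delta(\mu(b))$ for all $i$ and $b$. Given $\alpha,\beta\in M$, choose $b\in B_{\alpha+\beta}$ with $\mu(b)=\alpha$ and $\mu(\neg b)=\beta$; this shows that $\delta(\alpha+\beta)=\delta(\alpha)+\delta(\beta)$. Also $\delta(0)=0$. So $\delta\colon M\to\Dim L$ is a surjective homomorphism. As $f\circ\delta$ is the identity, $\delta$ is an isomorphism. The assertion on separativity is proved next.
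\end{proof}

\begin{corollary}\label{C:Sep}
There is a countable modular lattice whose dimension monoid is not separative. There is also a finitely generated free lattice, hence a join-semidistributive lattice, with this property.
\end{corollary}

\begin{proof}
The monoid $\langle x\mid2x=3x\rangle$ is conical and not separative. Like every countable conical monoid, it embeds into a countable conical refinement monoid \cite{WEmb}; this example is taken from \cite{ABCPV}. The first assertion follows. As noted after Problem~1 in \cite{WJoin}, separativity for all finitely generated free lattices would imply separativity for all lattices.
\end{proof}

\section{A refinement monoid of size $\aleph_1$ that is not a dimension monoid}

As in \cite{WNon,WK0}, we split one element freely in many ways and then adjoin refinements freely. Those papers reach a contradiction through Kuratowski's free set theorem, which needs $\aleph_2$ elements. We use instead a failure of cancellation, which forces a projectivity to have an infinite orbit.

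Let $\Lambda$ be the positive cone of the lexicographically ordered group $\ZZ\times\ZZ$. We write its elements as $m\tau+n$, and call them \emph{finite} if $m=0$ and \emph{infinite} otherwise. It is a refinement monoid.

Let $\Gamma$ consist of the infinite elements of $\Lambda$ together with the free monoid on two generators $u$ and $v$, whose elements are called finite. Define $\pi\colon\Gamma\to\Lambda$ to be the identity on infinite elements, with $\pi(ku+lv)=k+l$. If $x$ or $y$ is infinite, put $x+y=\pi(x)+\pi(y)$. Up to notation, $\Gamma$ is the monoid $\overline{\mathcal M}$ of Ara and Goodearl \cite{AG}. We view $\Lambda$ as a submonoid of $\Gamma$, by identifying a finite $k$ with $ku$.

The homomorphism $\pi$ vanishes only at $0$. Hence $\Gamma$ is conical, and $x\ll y$ implies $x=0$ in $\Gamma$. Moreover, $\Gamma$ has refinement. Indeed, an equation $x_0+x_1=y_0+y_1$ whose terms are all finite, or all infinite, can be refined in the free monoid or in $\Lambda$. Otherwise we may assume that $x_1$ is finite and $y_0$ is infinite, and then the matrix with rows $(y_0-\pi(x_1),\,y_1)$ and $(x_1,\,0)$ is a refinement.

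\subsection*{The monoid}
We define increasing sets $S_n$ of symbols and $E_n$ of equations. The set $S_0$ consists of $\se$, $\su$, $\sv$, and $\sa_\xi$, $\sbb_\xi$ for $\xi<\omega_1$. The set $E_0$ consists of
\[
\se+\su=\se+\sv,\qquad\sa_\xi+\sbb_\xi=\se\quad(\xi<\omega_1).
\]
Consider each quadruple of formal sums $x_0,x_1,y_0,y_1$ of symbols of $S_n$ such that $x_0+x_1=y_0+y_1$ holds in every solution of $E_n$ in $\Gamma$. For each of them, add four new symbols and the four equations saying that these symbols refine $x_0+x_1=y_0+y_1$. This defines $S_{n+1}$ and $E_{n+1}$. Put $S=\bigcup_nS_n$ and $E=\bigcup_nE_n$.

A subset $A$ of $S$ is \emph{closed} if it contains $\se$, $\su$, $\sv$, contains $\sa_\xi$ iff it contains $\sbb_\xi$, and contains, along with any symbol added for a quadruple, the other three symbols and all symbols occurring in that quadruple. Every finite (countable) subset of $S$ lies in a finite (countable) closed set.

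A \emph{solution on $A$} is a map $A\to\Gamma$ satisfying those equations of $E$ whose symbols all lie in $A$. Let $A$ and $P$ be closed. Then $A\cup P$ is closed, and an equation of $E$ with all its symbols in $A\cup P$ has them all in $A$ or all in $P$. Hence solutions on $A$ and on $P$ that agree on $A\cap P$ combine into a solution on $A\cup P$.

\begin{lemma}\label{L:Ext}
Let $N$ be $\Gamma$ or $\Lambda$. Every $N$-valued solution $f$ on a closed set $A$ extends to an $N$-valued solution on $S$.
\end{lemma}

\begin{proof}
For $\sa_\xi\notin A$, put $f(\sa_\xi)=f(\se)$ and $f(\sbb_\xi)=0$. Suppose that $f$ has been extended to a solution of $E_n$. Each quadruple used to form $S_{n+1}$ then yields a true equation in $N$. If its four new symbols lie in $A$, their values already refine that equation. Otherwise we choose their values by refinement in $N$.
\end{proof}

Let $M$ be the monoid of formal sums of symbols, two sums being identified if every solution on $S$ gives them the same value. Each solution on $S$ induces a homomorphism $M\to\Gamma$, denoted by the same letter, and these homomorphisms separate points. So $M$ is conical, and $x\ll y$ implies $x=0$ in $M$.

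An equation $x_0+x_1=y_0+y_1$ that holds in $M$ involves only symbols from some $S_n$. By Lemma~\ref{L:Ext}, it holds in every solution of $E_n$, so it is refined by symbols of $S_{n+1}$. Thus $M$ has refinement. By induction on $n$, the element $\se+\su$ is an order-unit. The $\sa_\xi$ are distinct in $M$ by Lemma~\ref{L:Ext}, so $M$ has cardinality $\aleph_1$.

\begin{lemma}\label{L:Mix}
Let $g$ and $h$ be $\Lambda$-valued solutions on $S$ that agree on a closed set $A$. Let $Z$ be a finite subset of $M$ on which $h$ takes finite values. Then there is a $\Lambda$-valued solution $f$ on $S$ such that
\begin{enumerate}
\item[(i)] $f$ agrees with $g$ and $h$ on $A$;
\item[(ii)] for $x\in Z$, the value $f(x)$ is finite, and it is zero if $g(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g^1\tau+g^0$ and $h=h^1\tau+h^0$, with integer-valued components. Choose a finite closed set $P$ whose symbols suffice to express all elements of $Z$. Choose an integer $m$ so large that $mg^1(s)+g^0(s)\geq0$ for all $s\in P$, and put
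\[
f(s)=\bigl(mg^1(s)+g^0(s)\bigr)+h^1(s)(\tau-m)\qquad(s\in P).
\]
These values lie in $\Lambda$. Since the equations are linear, $f$ is a solution on $P$. On $A\cap P$ we have $h^1=g^1$, and so $f=g$. Combine $f$ with the restriction of $g$ to $A$, and extend by Lemma~\ref{L:Ext}. For $x\in Z$ we have $h^1(x)=0$, whence $f(x)=mg^1(x)+g^0(x)$.
\end{proof}

\subsection*{The obstruction}

\begin{proof}[Proof of Theorem~\ref{T:4}]
For a regular ring $R$, the monoid $V(R)$ is isomorphic to the dimension monoid of the lattice of principal right ideals of $M_2(R)$; see \cite[Proposition~10.31]{WDim} or \cite[Lemma~1.4]{WK0}. So it suffices to derive a contradiction from $M=\Dim L$.

No nonzero element of $M$ is absorbed by anything, so $L$ is modular by \eqref{E:Pent}. Thus Lemma~\ref{L:Mod} applies to all families in $L$. For a solution $f$, we abbreviate $f(\DD(x,y))$ to $f(x,y)$.

By Lemma~\ref{L:Ext}, there is a solution $\rho$ with $\rho(\se)=\tau$, $\rho(\su)=u$, and $\rho(\sv)=v$. Choose families $\mathbf X$, $\mathbf U$, $\mathbf V$ of dimensions $\se$, $\su$, $\sv$. Exactly one member $X$ of $\mathbf X$ has infinite $\rho$-value, and the coefficient of $\tau$ in that value is $1$. We denote the endpoints of $X$ by $0$ and $1$.

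The families $\mathbf X\sqcup\mathbf U$ and $\mathbf X\sqcup\mathbf V$ are Schreier equivalent. In each of the two matched subdivisions, exactly one member has infinite $\rho$-value. These members are projective subintervals $[a,b]$ and $[c,d]$ of $X$. Summing over the remaining members, we get
\[
\rho(0,a)+\rho(b,1)+r+u=\rho(0,c)+\rho(d,1)+r+v,
\]
where $r$ is the contribution of the other members of $\mathbf X$. All these terms are finite, so
\begin{equation}\label{E:Index}
\rho(0,a)+\rho(b,1)\neq\rho(0,c)+\rho(d,1).
\end{equation}

The projectivity induces a $\DD$-preserving isomorphism $\varphi\colon[a,b]\to[c,d]$. Define $\Phi\colon X\to X$ by $\Phi(x)=\varphi((x\vee a)\wedge b)$. This map is the restriction of a lattice polynomial of $L$, and $\Phi(0)=c$, $\Phi(1)=d$. For $x\leq y$ in $X$, two applications of \eqref{E:Three} give
\begin{equation}\label{E:Loss}
\DD(x,y)=\DD(\Phi(x),\Phi(y))+\ell(x,y),
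\end{equation}
where $\ell(x,y)=\DD(x\wedge a,y\wedge a)+\DD(x\vee b,y\vee b)$. In particular,
\begin{equation}\label{E:Grow}
\DD(0,\Phi(x))\leq\DD(0,c)+\DD(0,x),\qquad\DD(\Phi(x),1)\leq\DD(d,1)+\DD(x,1).
\end{equation}
As in the Gelfand--Ponomarev analysis of linear relations \cite{GP}, we consider the iterates $p_n=\Phi^n(0)$ and $q_n=\Phi^n(1)$. They satisfy $p_n\leq p_{n+1}\leq q_{n+1}\leq q_n$. By \eqref{E:Grow}, the values $\rho(0,p_n)$ and $\rho(q_n,1)$ are finite. Put $\bar\rho=\pi\circ\rho$.

\begin{claim}
At least one of the sequences of integers $\bar\rho(0,p_n)$ and $\bar\rho(q_n,1)$ is unbounded.
\end{claim}

Otherwise there is $n$ with $\rho(p_n,p_{n+1})=\rho(q_{n+1},q_n)=0$. Then $\rho(p_n,q_n)=\rho(p_{n+1},q_{n+1})$, so $\rho(\ell(p_n,q_n))=0$ by \eqref{E:Loss}. Again by \eqref{E:Loss},
\[
\rho(c,p_{n+1})+\rho(\ell(0,p_n))=\rho(0,p_n)=\rho(0,p_{n+1})=\rho(0,c)+\rho(c,p_{n+1}).
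\]
All terms are finite, so $\rho(\ell(0,p_n))=\rho(0,c)$. Dually, $\rho(\ell(q_n,1))=\rho(d,1)$. But $\ell$ is additive along chains, and $\ell(0,1)=\DD(0,a)+\DD(b,1)$. Adding the three values of $\rho\circ\ell$ contradicts \eqref{E:Index}. This proves Claim~1.

\begin{claim}
Both sequences $\bar\rho(0,p_n)$ and $\bar\rho(q_n,1)$ are bounded.
\end{claim}

Choose a countable closed set $A$ whose symbols suffice to express $\DD(0,1)$ and all $\DD(0,p_n)$ and $\DD(q_n,1)$. These include $\DD(0,c)$ and $\DD(d,1)$. Choose $\xi<\omega_1$ with $\sa_\xi\notin A$. By Lemma~\ref{L:Ext}, there are $\Lambda$-valued solutions $g_0$ and $g_1$ that agree with $\bar\rho$ on $A$ and satisfy $g_0(\sbb_\xi)=0$ and $g_1(\sa_\xi)=0$.

Since $\DD(\mathbf X)=\sa_\xi+\sbb_\xi$, Lemma~\ref{L:Mod} gives a subdivision of $X$ in which each step has dimension at most $\sa_\xi$ or at most $\sbb_\xi$. For each $i<2$, exactly one step has infinite $g_i$-value. These two steps are different, because every step is annihilated by $g_0$ or by $g_1$. After exchanging $g_0$ and $g_1$ if necessary, we obtain $w\in X$ such that
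\[
g_0(w,1)\text{ and }g_1(0,w)\text{ are finite.}
\]

Put $w_0=w$ and $w_{k+1}=w_k\vee\Phi(w_k)$. All $g_1(0,w_k)$ are finite, by \eqref{E:Grow} and the inequality $\DD(0,x\vee y)\leq\DD(0,x)+\DD(0,y)$. The values $g_0(w_k,1)$ form a nonincreasing sequence of natural numbers, so $g_0(w_k,w_{k+1})=0$ for some $k$. Apply Lemma~\ref{L:Mix} with $g=g_0$, $h=g_1$, and $Z=\{\DD(0,w_k),\DD(w_k,w_{k+1})\}$. We get a solution $f$, agreeing with $\bar\rho$ on $A$, such that $f(0,w_k)$ is finite and $f(w_k,w_{k+1})=0$.

The intervals annihilated by $f$ are those collapsed by a congruence of $L$, and modulo that congruence $\Phi(w_k)\leq w_k$. Since $\Phi$ is a polynomial, induction gives $p_n\leq w_k$ modulo that congruence, for all $n$. Therefore
\[
\bar\rho(0,p_n)=f(0,p_n)\leq f(0,w_k)\qquad\text{for all }n.
\]

For the second sequence, put $z_0=w$ and $z_{k+1}=z_k\wedge\Phi(z_k)$. Dually to the above, all $g_0(z_k,1)$ are finite, and $g_1(z_{k+1},z_k)=0$ for some $k$. Lemma~\ref{L:Mix}, now with $g=g_1$ and $h=g_0$, gives a solution $f$ that agrees with $\bar\rho$ on $A$, with $f(z_k,1)$ finite and $f(z_{k+1},z_k)=0$. Modulo the corresponding congruence we have $z_k\leq\Phi(z_k)$, and hence $z_k\leq q_n$ for all $n$. So $\bar\rho(q_n,1)=f(q_n,1)\leq f(z_k,1)$. This proves Claim~2.

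The two claims contradict each other.
\end{proof}

\section{Open problems}

The lattices built for Theorem~\ref{T:3} are in general not relatively complemented. For that reason, Corollary~\ref{C:Sep} does not decide the separativity problem for regular rings.

\begin{problem}
Is $\Dim L$ separative for every complemented modular lattice $L$?
\end{problem}

Theorem~\ref{T:JSD} and Corollary~\ref{C:Sep} show that join-semidistributivity restricts $\Dim L$ much less when no finiteness condition is imposed.

\begin{problem}
Which countable conical refinement monoids are dimension monoids of join-semidistributive lattices?
\end{problem}

The proof of Theorem~\ref{T:4} depends on the relation $\se+\su=\se+\sv$.

\begin{problem}
Is every cancellative conical refinement monoid of cardinality $\aleph_1$ the dimension monoid of a lattice?
\end{problem}

\end{document}
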